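\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\rk}{rk}
\title[Two covers and generalized packing]{Two Covers and the Generalized
Packing--Covering Inequality in Small Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Essayag and Zabokritskiy proved that the generalized Hamming weights and
covering radii of a linear code of redundancy at most fourteen satisfy
$d_t(C)\le2R_t(C)+2$. Their proof, like the later proof for all redundancies,
ends in a numerical verification. We give a short, self-contained proof by
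linear algebra, which also covers redundancies fifteen and sixteen. The new
step is to cover an auxiliary code twice instead of once. This halves the
minimum distance required of the auxiliary code, at the price of a condition
on its second generalized weight. The codes then needed all come from a single
parity check or from one $5\times16$ matrix of zeros and ones.
\end{abstract}
\maketitle

\section{Introduction}

A code of covering radius $R$ has minimum distance at most $2R+2$. Both
parameters belong to hierarchies: the generalized Hamming weights of
Wei~\cite{Wei} and the generalized covering radii of Elimelech, Firer, and
Schwartz~\cite{EFS}. The latter authors conjectured that the inequality
persists throughout the two hierarchies.

Fix an $[n,k]_q$ linear code $C$ and an order $1\le t\le\min\{k,n-k\}$. The
support of a subcode is the set of coordinates on which it is not identically
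zero, and $d_t(C)$ is the smallest support size of a subcode of dimension $t$.
The radius $R_t(C)$ is the smallest $r$ with the following property: for any
$x_1,\ldots,x_t\in\F_q^n$ there are $c_1,\ldots,c_t\in C$ and one set $T$ of
at most $r$ coordinates such that each $c_i$ agrees with $x_i$ outside $T$.
The conjectured inequality is
\begin{equation}\label{eq:main}
d_t(C)\le2R_t(C)+2.
\end{equation}

Yu and Schwartz~\cite{YS} established several cases, among them order two and
redundancy $n-k\le7$. Essayag and Zabokritskiy~\cite[Theorem 1.1]{EZ} reached
redundancy fourteen. They combine five results of~\cite{YS} with an
auxiliary-code criterion, a bound on the dimension of a counterexample, and
the ball-covering bound, and finish by checking $109$ parameter tuples.
Alfarano, Marino, Neri, and Trombetti~\cite{AMNT} then proved~\eqref{eq:main}
for all linear codes. Their proof builds on both papers and is
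computer-assisted; in particular, it treats redundancies up to fifty by an
exact computation.

\medskip
\noindent\textbf{Contributions.} In view of~\cite{AMNT}, what is new here is
the proof and not the range of validity of~\eqref{eq:main}.
\begin{enumerate}
\item We show that, when the covering property is used twice, an auxiliary
code with about half the minimum distance required in~\cite{EZ} suffices,
provided its second generalized weight is large enough.
\item We write down such codes over all finite fields at once, and deduce the
theorem of Essayag and Zabokritskiy with sixteen in place of fourteen.
\end{enumerate}

\begin{theorem}\label{thm:main}
Every $[n,k]_q$ linear code $C$ with $n-k\le16$ satisfies
$d_t(C)\le2R_t(C)+2$ for all $1\le t\le\min\{k,n-k\}$.
\end{theorem}

The proof assumes no earlier case of~\eqref{eq:main}. It involves no bound on
$n$, no estimate of ball volumes, no distinction between fields, and no
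numerical verification.

The idea of placing an auxiliary code on independent parity-check columns and
covering it is due to Essayag and Zabokritskiy~\cite[Theorem 3.1]{EZ}. They
require a single cover to produce a subcode of dimension $t$. We let a cover
fall one dimension short, and position a second copy of the auxiliary code so
that its cover supplies the missing dimension.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:criterion} proves
the criterion, and Section~\ref{sec:small} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:further} records what the same argument gives in arbitrary
redundancy, and Section~\ref{sec:conclusion} shows where it stops.

\section{Column ranks and elementary bounds}\label{sec:prelim}

It is convenient to measure a set of coordinates by its rank rather than its
size. Put $\rho=n-k$ and fix a $\rho\times n$ parity-check matrix of $C$. For
a set $S$ of coordinates, let $\rk(S)$ be the rank of the corresponding
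columns, and call $S$ \emph{independent} if $\rk(S)=|S|$. The codewords
vanishing outside $S$ form a subcode $C(S)$, and
\begin{equation}\label{eq:nullity}
\dim C(S)=|S|-\rk(S).
\end{equation}
If this dimension is at least $t$, then $S$ has a subset of size $\rk(S)+t$,
and by~\eqref{eq:nullity} that subset still carries a subcode of dimension
$t$. This gives the standard implication (compare~\cite[Section 3.1]{AMNT})
\begin{equation}\label{eq:rank}
\dim C(S)\ge t\quad\Longrightarrow\quad d_t(C)\le\rk(S)+t.
\end{equation}

Throughout, we write
\[
r=R_t(C),\qquad p=r+2-t,\qquad\text{so that}\qquad 2r+2=(r+p)+t.
\]
Since $t\le\rho$, there are $t$ words that are linearly independent modulo
$C$. They stay independent when codewords are subtracted from them, so $r\ge t$
and $p\ge2$. Finally, \eqref{eq:rank} applied to the set of all coordinates is
the generalized Singleton bound $d_t(C)\le\rho+t$. Hence
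\begin{equation}\label{eq:room}
d_t(C)>2r+2\quad\Longrightarrow\quad \rho>r+p=t+2p-2.
\end{equation}

\section{The two-cover criterion}\label{sec:criterion}

Call a linear code $E$ over $\F_q$ a \emph{$(t,p)$-auxiliary code} if it has
length $t+p$ and dimension $t$, and
\[
d_1(E)>p/2,\qquad d_2(E)>p.
\]
The second condition is omitted when $t=1$. For comparison, at this length
the criterion of~\cite[Theorem 3.1]{EZ} asks for $d_1(E)\ge p$.

\begin{theorem}\label{thm:criterion}
Let $C$ be an $[n,k]_q$ linear code, let $1\le t\le\min\{k,n-k\}$, and set
$r=R_t(C)$ and $p=r+2-t$. If a $(t,p)$-auxiliary code over $\F_q$ exists, then
$d_t(C)\le2r+2$.
\end{theorem}

Fix such a code $E$; its length is $r+2$. We may assume that $E$ has full
support, because overwriting a zero coordinate with a copy of a nonzero one
shrinks no support. Put $s=p-1-d_1(E)$. The condition $2d_1(E)\ge p+1$ becomes
\begin{equation}\label{eq:budget}
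2s+3\le p.
\end{equation}
We first show that, in a counterexample, one cover yields $t-1$ dimensions
while raising the rank by at most $s$.

\begin{lemma}\label{lem:cover}
Suppose $d_t(C)>2r+2$. For every independent set $A$ of size $r+2$ there is a
subcode $D\subseteq C$ of dimension $t-1$ whose support $S$ satisfies
\[
S\cap A\ne\varnothing,\qquad \rk(A\cup S)\le r+2+s.
\]
\end{lemma}

\begin{proof}
Write $E$ on the coordinates in $A$, with zeros elsewhere. Applying the
definition of $R_t(C)$ to a basis of $E$ gives a set $T$ with $|T|\le r$ and a
linear map $f\colon E\to C$ such that $f(x)$ agrees with $x$ outside $T$ for
every $x\in E$. Let $D=f(E)$. Its support $S$ satisfies
\[
\varnothing\ne A\setminus T\subseteq S\subseteq A\cup T,
\]
and $\ker f$ is a subcode of $E$ supported in $A\cap T$. Put $j=\dim\ker f$,
so that $\dim D=t-j$. Since $|S|\le2r+2<d_t(C)$, we have $j\ge1$.

As $A$ is independent, \eqref{eq:nullity} gives
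$t-j\le\dim C(A\cup T)\le|T\setminus A|$. Therefore
\[
|A\cap T|\le r-(t-j)=p+(j-2).
\]
If $j\ge2$, the words of $\ker f$ that vanish on $j-2$ chosen coordinates of
$A\cap T$ form a subcode of dimension at least two on at most $p$ coordinates.
This contradicts $d_2(E)>p$, so $j=1$.

Thus $\dim D=t-1$, and $A\cap T$ carries a nonzero word of $E$, whence
$|A\cap T|\ge d_1(E)$. By~\eqref{eq:nullity} again,
\[
\rk(A\cup S)\le\rk(A\cup T)\le\bigl(2r+2-d_1(E)\bigr)-(t-1)=r+2+s.\qedhere
\]
\end{proof}

Two different subcodes of dimension $t-1$ span at least $t$ dimensions. It
remains to choose a second independent set that is close to the first subcode
but cannot reproduce it.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose $d_t(C)>2r+2$. By~\eqref{eq:room} there is an independent set of size
$r+2$. Lemma~\ref{lem:cover}, applied to this set, shows that $s\ge0$ and gives
a subcode $D$ of dimension $t-1$ whose support $S$ has rank at most $r+2+s$.

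By~\eqref{eq:budget} and~\eqref{eq:room}, we have $r+3+s\le\rho$. We may
therefore list a maximal independent subset of $S$ and continue the list to an
independent set $I$ of size $r+3+s$. The columns indexed by $I$ span those
indexed by $S$, and $I\cap S$ is an initial segment of the list. Let $A'$
consist of the \emph{last} $r+2$ entries. Lemma~\ref{lem:cover}, applied to
$A'$, gives a subcode $D'$ of dimension $t-1$ whose support $S'$ meets $A'$ and
satisfies $\rk(A'\cup S')\le r+2+s$.

If $D'=D$, then the initial segment $I\cap S$ meets the final segment $A'$.
Hence $I\subseteq A'\cup S=A'\cup S'$, which is impossible because
$\rk(I)=r+3+s$. So $D'\ne D$, and $D+D'$ has dimension at least $t$. Its
support is $S\cup S'$, and
\[
\rk(S\cup S')\le\rk(I\cup S')\le|I\setminus A'|+\rk(A'\cup S')
\le(s+1)+(r+2+s)\le r+p
\]
by~\eqref{eq:budget}. Now~\eqref{eq:rank} gives $d_t(C)\le r+p+t=2r+2$, a
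contradiction.
\end{proof}

\section{Codes of redundancy at most sixteen}\label{sec:small}

We next supply the auxiliary codes. Over $\F_2$, the matrix below defines the
extended Hamming code and the first-order Reed--Muller code of length
sixteen~\cite{MS}. Reading a cube of zeros and ones over an arbitrary field,
and pairing its points along a coordinate, follows~\cite[Corollary 3.2]{EZ},
where the cube has dimension three.

\begin{lemma}\label{lem:codes}
Over every finite field, a $(t,p)$-auxiliary code exists in each of the
following cases:
\[
\textup{(a) } p=2;\qquad
\textup{(b) } 3\le p\le5\text{ and }t\le11;\qquad
\textup{(c) } 6\le p\le11\text{ and }t\le5.
\]
\end{lemma}

\begin{proof}
For (a), take any $t$-dimensional space of words of length $t+2$ with
coordinate sum zero. It has $d_1\ge2$ and $d_2\ge3$.

Shortening at a coordinate of the support turns a $(t,p)$-auxiliary code into
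a $(t-1,p)$-auxiliary code. It is therefore enough to treat $t=11$ in (b) and
$t=5$ in (c). Let $M$ be the $5\times16$ matrix over $\F_q$ with columns
$(1,v)$, $v\in\{0,1\}^4$. Then
\begin{equation}\label{eq:cube}
\text{a set of columns of $M$ of rank $j$ has at most $2^{j-1}$ members.}
\end{equation}
Indeed, the row space of the corresponding submatrix is spanned by the
all-one row and $j-1$ other rows, and the entries in those $j-1$ rows
determine the column.

For (b), note that by~\eqref{eq:cube} the matrix $M$ has rank five, any three
columns are independent, and any five have rank at least four. So $\ker M$ is
a $[16,11]$ code with $d_1\ge4$ and $d_2\ge6$. Deleting $5-p$ coordinates
leaves an $[11+p,11]$ code with $d_1\ge p-1>p/2$ and $d_2\ge p+1$.

For (c), take as a generator matrix $5+p$ columns of $M$, including the eleven
in which $v$ has at least two ones. By~\eqref{eq:cube}, this matrix has rank
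five, a nonzero word vanishes on at most eight coordinates, and a
two-dimensional subcode vanishes on at most four. Thus $d_1\ge p-3$ and
$d_2\ge p+1$, which suffices for $p\ge7$. For $p=6$ we need $d_1\ge4$. A word
lists the values of an affine function of $v$, and a nonzero constant has
weight eleven. If the function depends on $v_i$, consider the eight points
having at least two ones among their other three coordinates. They form four
pairs differing only in $v_i$, and the function cannot vanish at both points
of a pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a counterexample with $\rho\le16$, the implication~\eqref{eq:room} gives
$t+2p\le17$. Hence $p\le8$, with $t\le11$ if $p\ge3$ and $t\le5$ if $p\ge6$.
Lemma~\ref{lem:codes} provides a $(t,p)$-auxiliary code, and
Theorem~\ref{thm:criterion} gives $d_t(C)\le2r+2$, a contradiction.
\end{proof}

\section{A consequence in arbitrary redundancy}\label{sec:further}

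The bound on $\rho$ served only to restrict the pair $(t,p)$. The same
argument therefore proves further cases of~\eqref{eq:main}, including two that
Yu and Schwartz~\cite[Theorem 5 and Lemma 6]{YS} obtained by other methods.

\begin{corollary}
For linear codes of any redundancy over any finite field, \eqref{eq:main}
holds if $t\le2$, if $R_t(C)=t$, or if $R_t(C)\le9$.
\end{corollary}

\begin{proof}
We exhibit the auxiliary codes. For $t=1$, use the repetition code. For $t=2$,
use the span of two words with disjoint supports of sizes
$\lfloor p/2\rfloor+1$ and $\lceil p/2\rceil+1$. If $r=t$, then $p=2$, and if
$r\le9$, then $t+p\le11$; in both cases Lemma~\ref{lem:codes} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Through redundancy sixteen, the packing--covering inequality follows from two
applications of the definition of $R_t(C)$ and a rank count.
Theorem~\ref{thm:criterion} alone does not reach redundancy seventeen, where
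the pair $(t,p)=(12,3)$ appears. A parity-check matrix of a binary
$(12,3)$-auxiliary code would consist of fifteen nonzero vectors of $\F_2^3$,
none occurring three times, and there are only seven such vectors. For
arbitrary parameters, \eqref{eq:main} still rests on the computer-assisted
proof in~\cite{AMNT}. It would be interesting to know whether more than two
covers, each allowed to lose several dimensions, can replace that computation.

\end{document}
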